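\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The last-passage Markov chain, one row at a time]
{The transition determinant of the last-passage Markov chain, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Johansson's determinantal formula for the
transition probabilities of a vector of geometric last-passage times. A step of the chain
is split into moves of single particles, and the move of particle $k$ updates row $k$ of
the determinant. Only row operations and a geometric series are needed. The same
computation gives the formula for the distribution function from which Johansson derived
the Meixner ensemble.
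\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

This note is about a formula of K.~Johansson \cite{Jo}, the discrete counterpart of a
result of Warren \cite{Wa} on Brownian motions. Fix $0<q<1$ and $n\ge 1$. Let
$\omega(m,k)$, $m\ge1$, $1\le k\le n$, be independent, with
$\mathbb{P}[\omega(m,k)=r]=(1-q)q^r$ for $r\ge 0$. The recursion
\begin{equation}\label{1.1}
\begin{aligned}
G(m,1)&=G(m-1,1)+\omega(m,1),\\
G(m,k)&=\max\bigl(G(m-1,k),G(m,k-1)\bigr)+\omega(m,k),\qquad 2\le k\le n,
\end{aligned}
\end{equation}
defines a time-homogeneous Markov chain $\mathbf{G}(m)=(G(m,1),\dots,G(m,n))$ on
\[
W_n=\{x\in\mathbb{Z}^n : x_1\le\dots\le x_n\}.
\]
When $\mathbf{G}(0)=0$, the variable $G(m,k)$ is the largest total weight of an up/right
path from $(1,1)$ to $(m,k)$. Johansson proved that each transition probability of this
chain is an $n\times n$ determinant of finite differences of a negative binomial weight.
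The result is restated as Theorem \ref{thm2.1} below. It is the basis of his later work
on the two-time distribution \cite{JoTwo}.

We will prove the formula directly from (\ref{1.1}). Think of the coordinates as particles
which jump in the order $1,\dots,n$, each pushing along those it overtakes. By
memorylessness, a geometric jump consists of deciding repeatedly whether to stop or to
advance one unit. Each row of the determinant satisfies a two-term recurrence of the same
form, and the pushes turn out to be row operations. This is the whole mechanism.

Several other proofs are known. In \cite{Jo} the one-step determinant is evaluated by
induction on $n$, and the steps are composed by repeated summation by parts and the
Cauchy--Binet identity. Dieker and Warren \cite{DiWa} use the RSK correspondence to
intertwine the chain with a Karlin--McGregor kernel, and then invert the intertwining.
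Johansson and Rahman \cite{JoRa} treat inhomogeneous weights by combining the one-step
formula of \cite{DiWa} with summation by parts. One can also identify the transition
probabilities with skew dual Grothendieck polynomials \cite{Ye}, \cite{MoSc}, \cite{IMS},
and then use a Jacobi--Trudi formula for these \cite{AmYe}, \cite{Ki}, \cite{HJKSS}. Our
argument needs no evaluation of the one-step determinant, no convolution identity for
determinants, and no tableaux, lattice paths or free fermions.

Its ingredients have the following precedents. Checking that a determinant solves the
Kolmogorov equation, with the interaction absorbed by a relation between neighbouring rows
or columns, is the method of Sch\"utz \cite{Sc} and Warren \cite{Wa}. Povolotsky,
Priezzhev and Sch\"utz \cite{PPS} carry this out for discrete-time TASEP, using column
operations along a cluster of particles, and they also allow particle-dependent times. The
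description of (\ref{1.1}) by pushing is in \cite{DiWa}, and Iwao, Motegi and Scrimshaw
\cite{IMS} express the dynamics through the pushing operators that we call $T_k$. Changing
the parameters of one row at a time is the idea of Wachs' proof of the flagged
Jacobi--Trudi formula \cite{Wac}. Its extensions to dual Grothendieck polynomials by Kim
\cite{Ki} and by Hwang, Jang, Kim, Song and Song \cite{HJKSS} are the closest earlier
arguments we know. They work with flagged reverse plane partitions and need a series of
technical lemmas. What we add is the observation that, if the rows are changed in the order
in which the particles move, everything reduces to the single identity (\ref{3.5}), which
holds on all of $W_n$ with no case distinctions.

\section{Results}\label{sect2}

Let $\mathcal{F}$ be the space of functions $f:\mathbb{Z}\to\mathbb{R}$ such that $f(s)=0$
for all sufficiently negative $s$. It is closed under convolution. The operators
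\[
\Delta f(s)=f(s+1)-f(s),\qquad \Delta^{-1}f(s)=\sum_{u<s}f(u)
\]
are mutually inverse on $\mathcal{F}$ and commute with translations. Write $\delta$ and $H$
for the indicator functions of $\{0\}$ and $\{0,1,2,\dots\}$. Put $w(s)=(1-q)q^sH(s)$,
$w_0=\delta$ and $w_m=w\ast w_{m-1}$, so that
$w_m(s)=(1-q)^m\binom{s+m-1}{m-1}q^sH(s)$ for $m\ge1$. The main result is
\cite[Theorem 2.1]{Jo}.

\begin{theorem}[Johansson]\label{thm2.1}
For all $x,y\in W_n$ and $m\ge\ell\ge0$,
\begin{equation}\label{2.1}
\mathbb{P}[\mathbf{G}(m)=y\,|\,\mathbf{G}(\ell)=x]
=\det\bigl(\Delta^{j-i}w_{m-\ell}(y_j-x_i)\bigr)_{1\le i,j\le n}.
\end{equation}
\end{theorem}

The proof, in Section \ref{sect3}, shows that a step of the chain acts on a determinant of
this shape by convolving the underlying function with $w$, and then evaluates the
determinant at time zero. Starting from $H$ in place of $\delta$ gives the joint
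distribution function, with no need to sum (\ref{2.1}) over $y$.

\begin{theorem}\label{thm2.2}
For all $x,y\in W_n$ and $m\ge0$,
\begin{equation}\label{2.2}
\mathbb{P}[G(m,j)\le y_j\text{ for all }j\,|\,\mathbf{G}(0)=x]
=\det\bigl(\Delta^{j-i-1}w_m(y_j+1-x_i)\bigr)_{1\le i,j\le n}.
\end{equation}
In particular, if $\mathbf{G}(0)=0$ and $\eta\in\mathbb{Z}$, then
\begin{equation}\label{2.3}
\mathbb{P}[G(m,n)\le\eta]=\det\bigl(\Delta^{j-i-1}w_m(\eta+1)\bigr)_{1\le i,j\le n}.
\end{equation}
\end{theorem}

Formula (\ref{2.3}) is \cite[Theorem 2.2]{Jo}, and (\ref{2.2}) is the homogeneous case of
\cite[Theorem 2]{JoRa}. In \cite[Propositions 2.4 and 2.5]{Jo} the right side of
(\ref{2.3}) is rewritten as a sum over the Meixner ensemble and as a Fredholm determinant.
We do not repeat or shorten those computations.

\begin{remark}
In \cite{Jo} the first line of (\ref{1.1}) is replaced by the boundary condition
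$G(m,0)=0$. This gives the same chain on vectors with nonnegative entries, which are the
only ones reached from $\mathbf{G}(0)=0$. With (\ref{1.1}) the theorems hold on all of
$W_n$.
\end{remark}

\section{Proofs}\label{sect3}

\subsection{Proofs of Theorems \ref{thm2.1} and \ref{thm2.2}}

Fix $y\in W_n$, and let $\mathbb{E}_x$ denote expectation for the chain started at
$\mathbf{G}(0)=x$. For $f\in\mathcal{F}$ put
\[
D_f(x)=\det\bigl(\Delta^{j-i}f(y_j-x_i)\bigr)_{1\le i,j\le n}.
\]
Row $i$ vanishes as soon as $x_i$ exceeds a bound depending only on $f$ and $y$. Since the
particles never move to the left, the expectations below are all finite sums.

\begin{lemma}\label{lem3.1}
If $f\in\mathcal{F}$ and $x\in W_n$, then $\mathbb{E}_x[D_f(\mathbf{G}(1))]=D_{w\ast f}(x)$.
\end{lemma}

\begin{proof}
Let $T_k:W_n\to W_n$ advance particle $k$ by one unit, with pushing:
\[
(T_kx)_i=x_i\quad (i<k),\qquad (T_kx)_i=\max(x_i,x_k+1)\quad(i\ge k).
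\]
The power $T_k^r$ is given by the same formula with $x_k+r$ in place of $x_k+1$. Write
$\omega_k=\omega(1,k)$. By (\ref{1.1}) and induction on $k$, coordinate $i$ of
$T_k^{\omega_k}\cdots T_1^{\omega_1}x$ is $G(1,i)$ for $i\le k$, and $\max(x_i,G(1,k))$ for
$i>k$. Hence
\begin{equation}\label{3.1}
\mathbf{G}(1)=T_n^{\omega_n}\cdots T_1^{\omega_1}x.
\end{equation}

Put $g=w\ast f$, and introduce the row vectors
\[
u_i(t)=\bigl(\Delta^{j-i}f(y_j-t)\bigr)_{1\le j\le n},\qquad
v_i(t)=\bigl(\Delta^{j-i}g(y_j-t)\bigr)_{1\le j\le n}.
\]
They vanish for large $t$. The relation $g(s)=(1-q)f(s)+qg(s-1)$ and the definition of
$\Delta$ give, respectively,
\begin{align}
v_i(t)&=(1-q)u_i(t)+qv_i(t+1),\label{3.2}\\
v_{i+1}(t+1)&=v_{i+1}(t)-v_i(t+1).\label{3.3}
\end{align}
For $1\le k\le n+1$ and $x\in\mathbb{Z}^n$, let $F_k(x)$ be the determinant with rows
\[
u_1(x_1),\ \dots,\ u_{k-1}(x_{k-1}),\ v_k(x_k),\ \dots,\ v_n(x_n).
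\]
Thus $F_1=D_g$ and $F_{n+1}=D_f$.

Let $x\in W_n$ and $k\le n$, and let $e_k$ be the $k$th unit vector. Applying (\ref{3.2})
to row $k$ gives
\begin{equation}\label{3.4}
F_k(x)=(1-q)F_{k+1}(x)+qF_k(x+e_k).
\end{equation}
Put $t=x_k$ and let $p$ be the largest index with $x_p=t$, so that
$T_kx=x+e_k+\dots+e_p$. Rows $k,\dots,p$ of $F_k(x+e_k)$ are
\[
v_k(t+1),\ v_{k+1}(t),\ \dots,\ v_p(t).
\]
For $i=k,\dots,p-1$ in turn, subtract the current row $i$ from row $i+1$. By (\ref{3.3})
the rows become $v_k(t+1),\dots,v_p(t+1)$. So $F_k(x+e_k)=F_k(T_kx)$, and (\ref{3.4})
reads
\begin{equation}\label{3.5}
F_k(x)=(1-q)F_{k+1}(x)+qF_k(T_kx),\qquad x\in W_n.
\end{equation}

Iterate (\ref{3.5}). The remainder $q^NF_k(T_k^Nx)$ is zero for large $N$, because row $k$
of this determinant is $v_k(x_k+N)$. Therefore
\[
F_k(x)=\sum_{r\ge0}(1-q)q^rF_{k+1}(T_k^rx)=\mathbb{E}\bigl[F_{k+1}(T_k^{\omega_k}x)\bigr],
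\qquad x\in W_n.
\]
Using this for $k=1,\dots,n$, together with the independence of the $\omega_k$, we get
$F_1(x)=\mathbb{E}[F_{n+1}(T_n^{\omega_n}\cdots T_1^{\omega_1}x)]$. By (\ref{3.1}) this is
the assertion.
\end{proof}

It remains to evaluate the determinant at time zero. For $f=\delta$ this is the usual check
of the initial condition, compare \cite[Section 4]{DiWa} and \cite[Section 3]{PPS}.

\begin{lemma}\label{lem3.2}
If $f=\delta$ or $f=H$, then $D_f(x)=\prod_{i=1}^nf(y_i-x_i)$ for all $x\in W_n$.
\end{lemma}

\begin{proof}
Both functions vanish for $s<0$ and are constant for $s\ge1$. Hence, for every $r\ge1$,
\begin{equation}\label{3.6}
\Delta^{-r}f(s)=0\quad\text{if }s\le0,\qquad \Delta^{r}f(s)=0\quad\text{if }s\ge1.
\end{equation}
If $y_1\le x_1$, then $y_1-x_i\le0$ for all $i$, so the first column vanishes below the
diagonal. If $y_1>x_1$, then $y_j-x_1\ge1$ for all $j$, so the first row vanishes to the
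right of the diagonal. In both cases $D_f(x)$ is $f(y_1-x_1)$ times the determinant of the
same form in $x_2,\dots,x_n$ and $y_2,\dots,y_n$. Induction on $n$ finishes the proof.
\end{proof}

Let $f=\delta$ or $f=H$. By Lemma \ref{lem3.2}, the Markov property and $m$ applications of
Lemma \ref{lem3.1},
\[
\mathbb{E}_x\Bigl[\,\prod_{i=1}^nf(y_i-G(m,i))\Bigr]
=\mathbb{E}_x[D_f(\mathbf{G}(m))]=D_{w_m\ast f}(x).
\]
For $f=\delta$ this is (\ref{2.1}) with $\ell=0$, and time homogeneity gives Theorem
\ref{thm2.1} for every $\ell$. For $f=H$ it is (\ref{2.2}), since
$(w_m\ast H)(s)=\Delta^{-1}w_m(s+1)$. Finally, (\ref{2.3}) is the case $x=0$,
$y=(\eta,\dots,\eta)$, because $G(m,n)$ is the largest coordinate of $\mathbf{G}(m)$. This
proves Theorem \ref{thm2.2}. \qed

\begin{remark}
The same steps give the inhomogeneous formula of \cite{DiWa} and \cite[Theorem 1]{JoRa}.
Let $\omega(m,k)$ have parameter $a_mb_k<1$, where $a_m,b_k>0$. As in \cite{JoRa}, put
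$\nabla_kf(s)=f(s+1)-b_k^{-1}f(s)$. These operators commute, and their inverses on
$\mathcal{F}$ are $\nabla_k^{-1}f(s)=\sum_{u<s}b_k^{u-s+1}f(u)$. Take the $(i,j)$ entry of
$D_f(x)$ to be
\[
b_j^{y_j}b_i^{-x_i}\,\bigl(\nabla_1\cdots\nabla_j\nabla_1^{-1}\cdots\nabla_i^{-1}f\bigr)(y_j-x_i),
\]
and let $g(s)=\sum_{r\ge0}a_1^rf(s-r)$. With $u_i$ and $v_i$ the rows of $D_f$ and $D_g$,
relations (\ref{3.2}) and (\ref{3.3}) become
\[
v_i(t)=u_i(t)+a_1b_iv_i(t+1),\qquad
v_{i+1}(t+1)=v_{i+1}(t)-b_i^{t+1}b_{i+1}^{-t}\,v_i(t+1).
\]
Row operations again give $F_k(x+e_k)=F_k(T_kx)$, so
$F_k(x)=F_{k+1}(x)+a_1b_kF_k(T_kx)$, and iteration yields
$\mathbb{E}_x[D_f(\mathbf{G}(1))]=\prod_k(1-a_1b_k)D_g(x)$. For $f=\delta$, (\ref{3.6})
holds with nonempty products of the $\nabla_k^{-1}$ or of the $\nabla_k$ in place of
$\Delta^{-r}$ or $\Delta^r$, so Lemma \ref{lem3.2} still applies. Hence
\[
\mathbb{P}[\mathbf{G}(m)=y\,|\,\mathbf{G}(0)=x]
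=D_h(x)\prod_{\ell=1}^m\prod_{k=1}^n(1-a_\ell b_k),
\]
where $h(s)$ is the coefficient of $z^s$ in the power series
$\prod_{\ell=1}^m(1-a_\ell z)^{-1}$.
\end{remark}

\end{document}
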